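\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Thermal non-equilibrium irrotational flows]{A Short Proof of the Pointwise Estimates and Background Stability for Thermal Non-equilibrium Irrotational Flows in Three Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short, self-contained proof of the pointwise space-time estimates of Deng and Yang for three-dimensional irrotational gas flows in vibrational non-equilibrium. One localized energy estimate shows that the solution and its derivatives inherit the space-time weights of their long-wave parts, so the short-wave part of the Green's function is never needed. The same estimate, together with the symmetries of the ideal gas, gives their background stability theorem with improved rates.

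\section{Introduction}

We consider an ideal gas in $\mathbb R^3$ whose vibrational mode is out of equilibrium. With relaxation time $1$ and $D=\partial_t+u\cdot\nabla$, the motion is governed by
\begin{equation}\label{gas}
Dv=v\dv u,\qquad Du+v\nabla p=0,\qquad De_1+pv\dv u=-\chi,\qquad Dq=\chi .
\end{equation}
Here $v,u,p$ are the specific volume, velocity and pressure, and $e_1,q$ are the equilibrium and vibrational energies. The two temperatures $T_1,T_2$, the source $\chi$ and the entropy $s$ are given by
\begin{gather*}
pv=RT_1,\qquad e_1=\tfrac\alpha2RT_1,\qquad q=\tfrac{\alpha_f}2RT_2,\qquad \chi=\tfrac{\alpha_f}2R(T_1-T_2),\\
s=R\bigl(\ln v+\tfrac\alpha2\ln e_1+\tfrac{\alpha_f}2\ln q\bigr),
\end{gather*}
with positive constants $R,\alpha,\alpha_f$. A \emph{background} is a constant state $(\bar v,\bar u,\bar e_1,\bar q)$ with $\bar v,\bar e_1>0$ and $\bar T_1=\bar T_2$. Its equilibrium sound speed satisfies $\bar c^2=\bigl(1+\frac2{\alpha+\alpha_f}\bigr)\bar p\bar v$.

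System \eqref{gas} violates the Shizuta--Kawashima condition \cite{SK}, because neither the entropy nor the vorticity is damped. Zeng treated the one-dimensional problem in \cite{Z1} and constructed the three-dimensional Green's function in \cite{Z2}. Huang and Luo \cite{HL} proved global existence and $L^2$ decay for irrotational flows. Deng and Yang \cite{DY} then found the pointwise structure of these flows. Their proof combines a refinement of Zeng's Green's function, including its singular short waves, with a hierarchy of decay estimates, a recursion of energies on expanding cubes, and a family of convolution lemmas. Our purpose is to replace that argument by a shorter one.

Write $\lr y=1+|y|$, let $H$ be the Heaviside function, and set
\begin{align*}
E_1&=\bigl((|x|-\bar ct)^2+t+1\bigr)^{-2}+\frac{H(\bar ct-|x|)}{1+(|x|+\sqrt t)(\bar ct-|x|+\sqrt t)^2},\\
E_2&=(1+|x|+\sqrt t)^{-2}\bigl((|x|-\bar ct)^2+t+1\bigr)^{-1}.
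\end{align*}

\begin{Theorem}[\textbf{Pointwise estimates}]\label{main1}
Fix a background with $\bar u=0$. Let $\mathcal I_0=(v_0-\bar v,u_0,e_{1,0}-\bar e_1,q_0-\bar q)$, and suppose that
\[
\epsilon_0=\|\mathcal I_0\|_{H^8}+\sup_x\lr x^5\bigl(|\mathcal I_0|+|\nabla\mathcal I_0|+|\nabla^2(p_0,u_0)|\bigr)
\]
is sufficiently small. If the maximal $H^8$ solution of \eqref{gas} is irrotational, then it is global and
\begin{gather*}
|(p-\bar p,u)|\ls\epsilon_0E_1,\qquad |(\nabla p,\nabla u,\chi)|\ls\epsilon_0\lr t^{-1/2}E_1,\\
|\nabla\chi|\ls\epsilon_0E_2,\qquad |\nabla^2(p,u,\chi)|\ls\epsilon_0\lr t^{-3},\\
|(s-\bar s,\nabla s)|\ls\epsilon_0\lr x^{-9/2},\qquad|\nabla^2s|\ls\epsilon_0\lr x^{-3},\qquad|\nabla^3s|\ls\epsilon_0\lr x^{-3/2}.
\end{gather*}
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 1.1]{DY}, without the assumptions made there on the decay of $\nabla^2s_0$ and $\nabla^3s_0$. As in that statement, the assertion concerns irrotational \emph{solutions}. Irrotationality does not follow from $\curl u_0=0$ alone, since then $\partial_t\curl u|_{t=0}=-\nabla v_0\times\nabla p_0$. It does hold for spherically symmetric data.
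\end{Remark}

The second result of \cite{DY} concerns the dependence of the perturbation on the background, a question raised for the Boltzmann equation in \cite{LWW}. Take two backgrounds, indexed by $i=a,b$, with $\bar u_a=0$, and put
\[
\delta=|\bar u_b|+|\bar v_b-\bar v_a|+|\bar e_{1,b}-\bar e_{1,a}|.
\]
For a solution near background $i$, write $\mathcal P^i=(p-\bar p_i,u-\bar u_i,\chi,s-\bar s_i)$.

\begin{Theorem}[\textbf{Background stability}]\label{main2}
Let $\delta$ be small. Suppose that both solutions satisfy the hypotheses of Theorem \ref{main1} about their own backgrounds, with $u_0-\bar u_i$ in place of $u_0$, and that $\|\mathcal P^b(0)-\mathcal P^a(0)\|_{L^1\cap H^3}\ls\delta$. Then $(\tilde p,\tilde u,\tilde\chi,\tilde s)=\mathcal P^b-\mathcal P^a$ satisfies
\begin{gather*}
\|(\tilde p,\tilde u)\|_{L^2}\ls\delta\lr t^{-1/4},\qquad\|\tilde\chi\|_{L^2}\ls\delta\lr t^{-3/4},\qquad\|(\tilde p,\tilde u,\tilde\chi)\|_{L^\infty}\ls\delta\lr t^{-3/2},\\
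\|\tilde s\|_{L^r}\ls\delta+t|\bar u_b|\quad(1\le r\le\infty).
\end{gather*}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.2]{DY}, whose factor $\log(1+t)$ must be read as $\log(2+t)$ to be valid at $t=0$. The exponents $\frac3{20},\frac{13}{20},1$ there become $\frac14,\frac34,\frac32$, and the logarithm disappears.
\end{Remark}

The main difficulty is that the entropy does not decay in time, while it multiplies top-order derivatives. We handle this with a damping estimate localized around each point of space (Lemma \ref{damp}). After that, Duhamel's formula is needed only for long waves, and the nonlinearity is never differentiated in it. Thus one smooth scalar kernel and one convolution lemma suffice.

The tools have well-known sources. Cross terms in the energy go back to \cite{SK}. Damping estimates, and their use to reduce stability to low frequencies, are due to Mascia and Zumbrun \cite{MZ}; see also \cite{KZ,Zu}. Uniformly local and $L^\infty$ versions in one dimension appear in \cite{AR,B}, and the local energies of \cite{Z1,DY} are close in spirit. The long-wave bound is of the type found in \cite{HZ,LW,Z2}, and the convolution estimate follows the approach of \cite{LW}. Our contribution is the pointwise form of the damping estimate, its application to material derivatives, and the symmetry reduction in Section 4.

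Section 2 reformulates the equations and states three lemmas. Sections 3 and 4 prove the two theorems. The lemmas are proved in Appendices I--III. No result of \cite{DY,HL,Z1,Z2} is used.

\medskip
{\bf Notations.} We write $\phi\ls h$ for $\phi\le Ch$, with $C$ independent of $x$, $t$ and the small quantities. Convolution in $x$ is denoted by $*$, and convolution over $\mathbb R^3\times[0,t]$ by $\circledast$. The local Sobolev norm
\[
|\phi|_k(x,t)=\|\phi(\cdot,t)\|_{H^k(B_1(x))}
\]
is regarded as a function of $(x,t)$. We use the standard inequalities on unit balls:
\begin{gather*}
|\phi|\ls|\phi|_2,\qquad|\phi h|_k\ls|\phi|_2|h|_k+|\phi|_k|h|_2,\qquad
|\phi|_m^{\,k-j}\ls|\phi|_j^{\,k-m}|\phi|_k^{\,m-j}\quad(j\le m\le k),\\
|\partial^\ell(\phi\nabla h)-\phi\,\partial^\ell\nabla h|_{k-|\ell|}\ls|\phi|_6|h|_k\qquad(|\ell|\le k\le6),
\end{gather*}
together with the usual bounds for smooth functions of $\phi$.

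\section{Preliminaries: Green's Function and Energy Estimates}

\subsection{Reformulation}
Put $\bar\lambda=(\bar p\bar v)^{1/2}$. Replace $x$ by $(x-\bar ut)/\bar\lambda$ and $u$ by $(u-\bar u)/\bar\lambda$, and introduce
\begin{gather*}
P=\ln(p/\bar p),\qquad\eta=\ln(T_1/T_2),\qquad\vartheta=\ln(T_1/\bar T_1),\\
U=(P,u,\eta),\qquad W=(U,\vartheta),\qquad Y=(\nabla P,\nabla u,\eta).
\end{gather*}
With $\gamma=1+2/\alpha$, $\kappa=\alpha_f/\alpha$ and $f(\eta)=\kappa(1-e^{-\eta})$, system \eqref{gas} becomes
\begin{equation}\label{sys}
\begin{aligned}
DP&=-\gamma\dv u-f(\eta),&\qquad Du&=-e^\vartheta\nabla P,\\
D\vartheta&=-(\gamma-1)\dv u-f(\eta),&D\eta&=D\vartheta-(e^\eta-1).
\end{aligned}
\end{equation}
This system does not depend on the background. The original perturbation is
\begin{equation}\label{phys}
\begin{gathered}
(p-\bar p,\ \text{velocity}-\bar u,\ \chi,\ s-\bar s)=\Phi(W):=\bigl(\bar p(e^P-1),\ \bar\lambda u,\ \tfrac\alpha2\bar\lambda^2e^\vartheta f(\eta),\ R\sigma\bigr),\\
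\sigma=\bigl(1+\tfrac{\alpha+\alpha_f}2\bigr)\vartheta-P-\tfrac{\alpha_f}2\eta .
\end{gathered}
\end{equation}
Let $\beta=1-1/\gamma$, $\psi=\eta-\beta P$, $g(\eta)=f(\eta)/\gamma+e^\eta-1$ and $\mu=g'(0)>1$. Then
\begin{equation}\label{trans}
D\psi=-g(\eta),\qquad D\sigma=\alpha_f(\cosh\eta-1).
\end{equation}
In the variables $(P,u,\psi,\sigma)$ the system is symmetrizable hyperbolic. By the classical local theory \cite[Chapter 2]{M}, $H^8$ data give a unique maximal solution in $C_tH^8\cap C^1_tH^7$, and this solution continues as long as $\|W\|_{W^{1,\infty}}$ stays bounded.

The hypothesis of Theorem \ref{main1} gives
\[
\|W_0\|_{H^8}\ls\epsilon_0,\qquad|W_0|+|\nabla W_0|+|\nabla^2(P_0,u_0)|\ls\epsilon_0\lr x^{-5}.
\]
By interpolation, $|(P_0,u_0)|_3\ls\epsilon_0\lr x^{-25/6}$ and $|W_0|_2\ls\epsilon_0\lr x^{-30/7}$. Hence
\begin{equation}\label{data}
|Y(0)|_2\ls\epsilon_0\lr x^{-4},\qquad|Y(0)|_6\ls\epsilon_0,\qquad|W_0|_4\ls\epsilon_0\lr x^{-20/7}.
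\end{equation}

\subsection{Green's Function}
Let $\zeta=1+\kappa$ and $c^2=(\gamma+\kappa)/\zeta$, so that $c^2<\gamma$ and $\bar c=\bar\lambda c$. The equations for $U$ read $U_t=AU+F$, where
\[
AU=-\bigl(\gamma\dv u+\kappa\eta,\ \nabla P,\ (\gamma-1)\dv u+\zeta\eta\bigr),
\]
\begin{equation}\label{F}
F=-u\cdot\nabla U+\bigl(\kappa\eta-f(\eta),\ (1-e^\vartheta)\nabla P,\ \zeta\eta-f(\eta)-e^\eta+1\bigr).
\end{equation}
Fix $\Theta\in C_c^\infty(\mathbb R^3)$ equal to $1$ on the unit ball. For $\Lambda\ge1$, let $S$ be the Fourier multiplier with symbol $\Theta(\xi/\Lambda)$. Put
\[
z=\frac{|x|-ct}{\lr t^{1/2}},\qquad\Gamma_j=\lr t^{-2-j/2}\lr z^{-8},\qquad(U^{(0)},U^{(1)},U^{(2)})=(U,Y,\nabla Y).
\]

\begin{Lemma}[\textbf{Long waves}]\label{green}
Let $U\in C_tH^1\cap C^1_tL^2$ satisfy $\curl u=0$, and let $F=U_t-AU$. Then
\[
|SU^{(j)}|\le C_\Lambda\bigl(\Gamma_j*|U(0)|+\Gamma_j\circledast|F|\bigr),\qquad j=0,1,2.
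\]
\end{Lemma}

\subsection{Energy Estimates}
We estimate the material derivatives
\[
V=(DP,Du,\eta)=\bigl(-\gamma\dv u-f(\eta),\ -e^\vartheta\nabla P,\ \eta\bigr).
\]
Their linear part is $LY$, where $L(Y_1,Y_2,Y_3)=(-\gamma\tr Y_2-\kappa Y_3,-Y_1,Y_3)$. For an irrotational flow, $V_2=u_t+\frac12\nabla|u|^2$ is curl-free. Define
\[
\mathcal LZ=\bigl(DZ_1+\gamma\dv Z_2+\kappa(\beta Z_1-\mu Z_3),\ \ DZ_2+e^\vartheta\nabla Z_1,\ \ DZ_3-(\beta Z_1-\mu Z_3)\bigr).
\]
Applying $D$ to the first two equations of \eqref{sys}, and using $D\eta=\beta V_1-g(\eta)$, we get $\mathcal LV=Q$ with
\begin{gather*}
Q_1=\gamma\tr\bigl((\nabla u)^2\bigr)-f'(\eta)\bigl(\beta V_1-g(\eta)\bigr)+\kappa(\beta V_1-\mu\eta),\\
Q_2=(D\vartheta)V_2-(\nabla u)V_2,\qquad Q_3=\mu\eta-g(\eta).
\end{gather*}
Thus $Q$ is a quadratic form in $Y$ whose coefficients are smooth functions of $W$. Also $V-LY=\Psi(W)Y$ with $\Psi$ smooth and $\Psi(0)=0$. If $|W|_6\le1$, it follows that
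\begin{equation}\label{Q}
|Q|_k+|V-LY|_k\ls|W|_{\max(k,3)}|Y|_k,\qquad2\le k\le6.
\end{equation}

A positive weight $w$ is called \emph{temperate} if
\[
w(y,\tau)\le K(1+|x-y|+|t-\tau|)^Kw(x,t).
\]
Here $K\ge1$ is fixed, large enough for the finitely many weights used below. Given such a weight, a time $t_*$ and $r\in\{2,\infty\}$, put
\[
[h]=\sup_{0\le t\le t_*}\|(h/w)(\cdot,t)\|_{L^r},\qquad[\phi]_k=[\,|\phi|_k\,].
\]
Let $[\phi]_k^0$ be the same quantity at $t=0$ only. Translation by $y$ increases $[\,\cdot\,]_k$ by a factor of at most $K\lr y^K$. The kernel of $S$ is a rescaled Schwartz function of integral one, and $S=S'S$ for a wider cutoff $S'$. Therefore
\begin{equation}\label{S}
[\phi-S\phi]_k\le C\Lambda^{-1}[\nabla\phi]_k,\qquad[S\phi]_k\le C_\Lambda[S\phi]_0,
\end{equation}
with $C$ independent of $\Lambda$.

\begin{Lemma}[\textbf{Localized damping}]\label{damp}
There exist $\Lambda\ge1$ and $\varepsilon_1>0$ with the following property. Suppose that the coefficients of $\mathcal L$ satisfy $|(u,\vartheta)|_6+|\vartheta_t|\le\varepsilon_1$ on $[0,t_*]$. Let $2\le k\le6$, and let $Y,Z\in C_tH^{k+1}\cap C_t^1H^k$ be any fields such that $Z_2$ is curl-free, $Y_2$ is the gradient of a curl-free field, and
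\[
|\mathcal LZ|_k+|Z-LY|_k\le\varepsilon_1|Y|_k+h
\]
for some function $h\ge0$. Then, for every temperate weight and $r\in\{2,\infty\}$,
\[
[Y]_k\ls[Y]_k^0+[SY]_0+[h].
\]
\end{Lemma}

This value of $\Lambda$ is fixed from now on. We also use the usual transport estimate. If $\int_0^{t_*}\sup_x|u|_6\,dt\le1$, $k\le6$ and $r\in\{2,\infty\}$, then
\begin{equation}\label{tr}
\bigl\||\phi|_k(t)\bigr\|_{L^r}\ls\bigl\||\phi|_k(0)\bigr\|_{L^r}+\int_0^t\bigl\||D\phi|_k\bigr\|_{L^r}\,d\tau .
\end{equation}
It follows from the commutator inequality and Gronwall's inequality, applied to the $H^k$ energy with weight $1$ or $e^{-|y-x|}$.

\subsection{A Computational Lemma for Wave Interactions}
Let $\omega=\lr z^{-4}$ for $z\ge0$ and $\omega=\lr z^{-2}$ for $z\le0$. Define
\[
w_0=\lr t^{-2}\omega,\qquad w_1=\lr t^{-1/2}w_0,\qquad w_2=\bigl(\lr t^{-1/2}+\lr x^{-1/2}\bigr)w_1 .
\]
These weights are temperate, since they are built from powers of the Lipschitz functions $\lr t$, $\lr x$, $\lr t^{1/2}\lr z$ and $\lr t^{1/2}\lr{\max(z,0)}$, all of which are at least $1$. Polar coordinates give
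\begin{equation}\label{vol}
\|\lr z^{-4}\|_{L^1}\le\|\omega\|_{L^1}\ls\lr t^{5/2},\qquad\|(\Gamma_j,w_j)\|_{L^2}\ls\lr t^{-3/4-j/2}\quad(j=0,1).
\end{equation}

\begin{Lemma}\label{conv}
For $j=0,1,2$,
\begin{equation}\label{c1}
\Gamma_j*\lr x^{-5}+\Gamma_j\circledast\bigl((w_0+\lr x^{-9/2})w_1\bigr)\ls w_j .
\end{equation}
Moreover, with $E_1,E_2$ taken at $\bar c=c$,
\begin{equation}\label{c2}
\int_0^\infty w_1^2\,dt\ls\lr x^{-9/2},\quad w_0\ls E_1,\quad w_2\ls\lr t^{-3},\quad\min\bigl(w_1,w_2+\lr t^{-4}\bigr)\ls E_2 .
\end{equation}
\end{Lemma}

\section{Pointwise Space-Time Estimates: Proof of Theorem \ref{main1}}

The change of variables in Section 2.1 alters $E_1,E_2$ only by bounded factors, so we work with \eqref{sys}. Define
\[
M(t)=\epsilon_0+\sup_{x,\ \tau\le t}\Bigl(\frac{|SU|}{w_0}+\frac{|SY|}{w_1}\Bigr),\qquad N(t)=\sup_{x,\ \tau\le t}|W|_6 .
\]
Both functions are finite and continuous. This is clear for $N$. For $M$, the $L^2$ energy inequality in backward cones gives $|W|_0=O(\lr x^{-5})$ on each compact interval of existence. Thus $SU$ and $SY$ are $O(\lr x^{-5})$ there, whereas $w_0$ and $w_1$ are comparable to $\lr x^{-4}$. We also have $M(0)+N(0)\ls\epsilon_0$.

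Assume that $M(t_*)+N(t_*)\le\varepsilon$ for a small constant $\varepsilon$. We work on $[0,t_*]$ and abbreviate $M=M(t_*)$.

\subsection{Estimates for $U$}
By \eqref{sys} and \eqref{Q}, Lemma \ref{damp} applies with $Z=V$ and $h=0$. Take $r=\infty$, and take $(k,w)$ equal first to $(2,w_1)$ and then to $(6,w_1+\lr t^{-4})$. In view of \eqref{data}, we obtain
\begin{equation}\label{Y}
|Y|_2\ls Mw_1,\qquad|Y|_6\ls M\bigl(w_1+\lr t^{-4}\bigr).
\end{equation}
By \eqref{S}, $|(1-S)(P,u)|\ls Mw_1$. Hence
\begin{equation}\label{U}
|U|\ls Mw_0,\qquad|U|_6\ls M\lr t^{-2}.
\end{equation}
In particular $\int_0^{t_*}\|u\|_{W^{1,\infty}}\,dt\ls M$. Each particle therefore stays within distance $1$ of its starting point, and temperate weights change only by bounded factors under such a displacement.

Differentiating the first equation of \eqref{trans} gives
\[
D\nabla\psi+\bigl(g'(\eta)I+\nabla u\bigr)\nabla\psi=-\beta g'(\eta)\nabla P .
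\]
The symmetric matrix on the left is at least $I$. Integration along particle paths yields
\[
|\nabla\psi|\ls\epsilon_0e^{-t}\lr x^{-5}+M\int_0^te^{-(t-\tau)}w_1(x,\tau)\,d\tau\ls Mw_1 .
\]
Since $\eta=\psi+\beta P$, we conclude that
\begin{equation}\label{DU}
|\nabla U|+|\eta|\ls Mw_1 .
\end{equation}

\subsection{Estimates for the Entropy Function}
By \eqref{trans} and \eqref{DU},
\[
|D\sigma|\ls M^2w_1^2,\qquad|D\nabla\sigma|\ls|\nabla u||\nabla\sigma|+M^2w_1^2 .
\]
Integrating along particle paths, and using \eqref{c2} and \eqref{phys}, we find
\begin{equation}\label{sig}
|\sigma|+|\nabla\sigma|\ls M\lr x^{-9/2},\qquad|\vartheta|\ls M\bigl(w_0+\lr x^{-9/2}\bigr).
\end{equation}
Moreover $|D\vartheta|_6\ls|Y|_6\ls M\lr t^{-5/2}$, so \eqref{tr} gives $|\vartheta|_6\ls M$. Together with \eqref{U}, this shows that $N(t_*)\ls M$.

\subsection{Closure of the Nonlinearity}
From \eqref{F} and \eqref{U}--\eqref{sig},
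\[
|F|\ls|u||\nabla U|+\eta^2+|\vartheta||\nabla P|\ls M^2\bigl(w_0+\lr x^{-9/2}\bigr)w_1 .
\]
Lemmas \ref{green} and \ref{conv} now give
\begin{equation}\label{low}
|SU^{(j)}|\ls(\epsilon_0+M^2)w_j,\qquad j=0,1,2 .
\end{equation}
Thus $M\ls\epsilon_0+M^2$. If $\varepsilon$ is fixed small enough, then $M(t_*)+N(t_*)\ls\epsilon_0$, which is less than $\varepsilon/2$ for small $\epsilon_0$. By continuity and the continuation criterion, the solution is global, and \eqref{Y}--\eqref{low} hold for all time with $M\ls\epsilon_0$.

In view of \eqref{phys} and $w_0\ls E_1$, this proves the bounds on $p-\bar p$, $u$, $\nabla p$, $\nabla u$, $\chi$, $s-\bar s$ and $\nabla s$. It also gives $|\nabla\chi|\ls\epsilon_0w_1$.

\subsection{Higher Derivatives}
On $B_1(x)$ we have $|\nabla\sigma|\ls\epsilon_0\lr x^{-9/2}$ and $\|\nabla\sigma\|_{W^{3,\infty}}\ls|W|_6\ls\epsilon_0$. Interpolating between these two bounds gives
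\[
|\nabla^2\sigma|\ls\epsilon_0\lr x^{-3},\qquad|\nabla^3\sigma|\ls\epsilon_0\lr x^{-3/2}.
\]

Next, $|W|_4\ls|W|_0^{1/3}|W|_6^{2/3}\ls\epsilon_0(\lr t^{-1/2}+\lr x^{-1/2})$. With \eqref{Y}, this implies
\[
|W|_4|Y|_4\ls\epsilon_0\bigl(w_2+\lr t^{-4}\bigr).
\]
Differentiating $\mathcal LV=Q$ once and using \eqref{Q}, we get
\[
|\mathcal L\partial_iV|_3+|\partial_iV-L\partial_iY|_3\ls|W|_4|Y|_4 .
\]
Apply Lemma \ref{damp} to the pair $(\partial_iY,\partial_iV)$, with $k=3$, $r=\infty$ and $w=w_2+\lr t^{-4}$. By \eqref{data} and \eqref{low} with $j=2$, it gives $|\nabla Y|_3\ls\epsilon_0(w_2+\lr t^{-4})$.

Finally, by \eqref{phys}, $(\nabla p,\nabla u,\chi)$ is a constant linear function of $Y$ plus a term $\Psi(W)Y$ with $\Psi(0)=0$. Therefore
\[
|\nabla\chi|+|\nabla^2(p,u,\chi)|\ls|\nabla Y|_3+|W|_4|Y|_4\ls\epsilon_0\bigl(w_2+\lr t^{-4}\bigr).
\]
The last two inequalities of \eqref{c2} give the remaining bounds, and Theorem \ref{main1} is proved. \qed

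\section{Background Perturbations: Proof of Theorem \ref{main2}}

After a common dilation we may assume $\bar\lambda_a=1$, so that $|\bar\lambda_b-1|\ls\delta$. Normalize each solution about its own background as in Section 2.1. We obtain two solutions $W^a,W^b$ of the \emph{same} system \eqref{sys}, and
\[
\mathcal P^i(x,t)=\Phi_i(W^i)\bigl((x-\bar u_it)/\bar\lambda_i,\,t\bigr).
\]
Both obey the bounds of Section 3, with a small constant $\epsilon$ in place of $M$. We measure changes of frame by the following consequence of the fundamental theorem of calculus:
\begin{equation}\label{frame}
\bigl\|\phi\bigl((\cdot-y)/\bar\lambda_b\bigr)-\phi\bigr\|_{L^r}\ls|y|\,\|\nabla\phi\|_{L^r}+\delta\,\bigl\||x|\nabla\phi\bigr\|_{L^r}.
\end{equation}

\subsection{Comparison of the Normalized Solutions}
A star denotes a difference, as in $W^*=W^b-W^a$. Each $\Phi_i$ is a local diffeomorphism that fixes $0$ and depends smoothly on the background. Also $\lr x|\nabla W^b(0)|\in L^1$ and, by \eqref{data}, $\lr x|W^b(0)|_4\in L^2$, both with bounded norms. The hypothesis on the data and \eqref{frame} therefore give $\|W^*(0)\|_{L^1\cap H^3}\ls\delta$.

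Fix $t_*$, and consider the finite quantity
\[
m=\sup_{t\le t_*}\Bigl(\lr t^{3/4}\|U^*\|_{L^2}+\lr t^{5/4}\|Y^*\|_{H^2}+\lr t^{3/2}\|(U^*,Y^*)\|_{L^\infty}+\|\sigma^*\|_{L^1\cap H^2}\Bigr).
\]
Note that $\|W^*\|_{H^2}\ls m$. We claim that $m\ls\delta+\epsilon m$.

By \eqref{F} and \eqref{phys},
\[
|F^*|\ls\epsilon\Bigl(w_1\bigl(|U^*|+|\sigma^*|\bigr)+w_0\bigl(|Y^*|+|\nabla Y^*|\bigr)+\lr x^{-9/2}|Y^*|\Bigr).
\]
Hence $\|F^*\|_{L^1}\ls\epsilon m\lr t^{-3/2}$ by \eqref{vol}. Lemma \ref{green}, Young's inequality, \eqref{vol} and $\Gamma_j\le\lr t^{-2}$ yield
\[
\lr t^{3/4}\|SU^*\|_{L^2}+\lr t^{5/4}\|SY^*\|_{L^2}+\lr t^{3/2}\|S(U^*,Y^*)\|_{L^\infty}\ls\delta+\epsilon m .
\]
Let $\mathcal L^i$ be the operator $\mathcal L$ with coefficients taken from $W^i$. We have $\mathcal L^bV^*=Q^*-(\mathcal L^b-\mathcal L^a)V^a$ and $|Y^a|_3\ls\epsilon\lr t^{-5/2}$, so
\[
|\mathcal L^bV^*|_2+|V^*-LY^*|_2\ls\epsilon|Y^*|_2+\epsilon\lr t^{-5/2}|W^*|_2 .
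\]
Apply Lemma \ref{damp} to $(Y^*,V^*)$ with $k=2$, once with $(r,w)=(2,\lr t^{-5/4})$ and once with $(r,w)=(\infty,\lr t^{-3/2})$. Then apply \eqref{S} to $(P^*,u^*)$. This bounds the first three terms of $m$ by $C(\delta+\epsilon m)$.

For the last term, \eqref{trans} gives
\[
(\partial_t+u^b\cdot\nabla)\sigma^*=-u^*\cdot\nabla\sigma^a+\alpha_f(\cosh\eta^b-\cosh\eta^a).
\]
Here $\sup_x|u^*|_2\ls m\lr t^{-5/4}$ and $\|\nabla\sigma^a\|_{L^1}\ls\epsilon$. Also
\[
|\nabla\sigma^a|_2\ls|\nabla\sigma^a|_0^{3/5}|\nabla\sigma^a|_5^{2/5}\ls\epsilon\lr x^{-27/10}\in L^2,\qquad|\cosh\eta^b-\cosh\eta^a|_2\ls\epsilon w_1|\eta^*|_2 .
\]
The right side of the equation is thus $O(\epsilon m\lr t^{-5/4})$ in $L^1\cap H^2$. The flow of $u^b$ has bounded Jacobian, so integration along particle paths and \eqref{tr} give $\|\sigma^*\|_{L^1\cap H^2}\ls\delta+\epsilon m$. This proves the claim, and hence $m\ls\delta$ uniformly in $t_*$.

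\subsection{Return to the Original Variables}
Write
\[
\mathcal P^b-\mathcal P^a=\bigl(\Phi_b(W^b)-\Phi_a(W^a)\bigr)+\bigl(\mathcal P^b-\Phi_b(W^b)\bigr).
\]
Since $\|\vartheta^*\|_{L^\infty}\ls\delta$, the $(p,u)$, $\chi$ and $s$ components of the first term are bounded, respectively, by constant multiples of
\[
|U^*|+\delta|U^a|,\qquad|\eta^*|+\delta|\eta^a|,\qquad|\sigma^*|.
\]
As $m\ls\delta$, they satisfy all the bounds of Theorem \ref{main2}.

To the second term we apply \eqref{frame} with $y=\bar u_bt$. The gradients of the same three components of $\Phi_b(W^b)$ are $O(w_1)$, $O(E_2)$ and $O(\lr x^{-9/2})$. We have
\[
(\lr t+|x|)w_1\ls\lr t^{-3/2}\lr z^{-2},\qquad(\lr t+|x|)E_2\ls\lr t^{-2}\lr z^{-2}+\lr t^{-1}\bigl(\lr x^2+\lr t\bigr)^{-1};
\]
for the second inequality, treat $|x|\ge c\lr t/2$ and $|x|\le c\lr t/2$ separately. By \eqref{vol}, the $L^2$ norms of these two functions are $O(\lr t^{-1/4})$ and $O(\lr t^{-3/4})$. Their $L^\infty$ norms are $O(\lr t^{-3/2})$. Since $\lr x^{-7/2}\in L^1\cap L^\infty$, the entropy component is $O(t|\bar u_b|+\delta)$ in every $L^r$. Theorem \ref{main2} follows. \qed

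\section{Appendix I: Proof of Lemma \ref{green}}

\emph{Reduction to a scalar kernel.} In this appendix $r$ is the radial frequency variable. Since $\curl u=0$, the Fourier transforms of $U$ and $F$ take values in $\mathbb C\times\mathbb C\xi\times\mathbb C$. The symbol of $A$ preserves this space, and its characteristic polynomial there is
\[
\Pi(\lambda)=\lambda^2(\lambda+\zeta)+r^2(\gamma\lambda+c^2\zeta),\qquad r=|\xi|.
\]
By the Cayley--Hamilton theorem, on this space
\[
(\lambda-A)^{-1}=\frac{\lambda^2+\gamma r^2+(A+\zeta)(\lambda+A)}{\Pi(\lambda)} .
\]
Hence $e^{tA}$ acts on irrotational fields by convolution with $\mathcal G\mathcal K$, where
\[
\mathcal G=\partial_t^2-\gamma\Delta+(A+\zeta)(\partial_t+A),\qquad\widehat{\mathcal K}(\xi,t)=\frac1{2\pi i}\oint\frac{e^{\lambda t}}{\Pi(\lambda)}\,d\lambda ,
\]
and the contour encloses the roots of $\Pi$.

The zero-order part $A_0$ of $A$ satisfies $(A_0+\zeta)A_0=0$, so $\mathcal G$ has no zero-order term. The last row of $\mathcal G$ is
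\[
U\mapsto(\partial_t^2-\gamma\Delta)\eta-(\gamma-1)\dv(u_t-\nabla P),
\]
which has only second-order terms. By Duhamel's formula, it is therefore enough to show that
\begin{equation}\label{K}
|\partial_{t,x}^\ell S\mathcal K|\ls\lr t^{-(3+|\ell|)/2}\lr z^{-8},\qquad|\ell|\le4 .
\end{equation}

\emph{Exponentially decaying modes.} Since $\gamma>c^2$, the Routh--Hurwitz criterion shows that all roots of $\Pi$ have negative real part when $r\ne0$. Near $r=0$, one root is analytic in $r^2$ and close to $-\zeta$. The implicit function theorem, applied to $\lambda/r$, shows that the other two are $\lambda(\pm r)$, where $\lambda$ is analytic and
\[
\lambda(r)=icr-\nu r^2+O(r^3),\qquad\nu=\frac{\gamma-c^2}{2\zeta}>0 .
\]
Moreover $\Pi'(\lambda(r))=r\,n(r)$, with $n$ analytic and $n(0)=2ic\zeta\neq0$.

Let $\Theta_0(r)$ be an even cutoff with small support, equal to $1$ near $0$. Let $\mathcal K_1$ have as symbol $\Theta_0$ times the sum of the residues at $\lambda(\pm r)$. The symbol of $S\mathcal K-\mathcal K_1$ is smooth and compactly supported. It is represented by contour integrals that stay uniformly in the open left half-plane, so all its $(t,\xi)$ derivatives decay exponentially in $t$. Thus $\partial^\ell_{t,x}(S\mathcal K-\mathcal K_1)=O(e^{-t/C}\lr x^{-8})$. This is consistent with \eqref{K}, because $\lr z\ls\lr x\lr t$.

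\emph{The acoustic part.} Set
\[
J(y,t)=\int_{\mathbb R}\frac{\Theta_0(r)}{n(r)}\,e^{iry+\lambda(r)t}\,dr .
\]
Use polar coordinates $\xi=r\theta$, and substitute $(r,\theta)\to(-r,-\theta)$ in the residue at $\lambda(-r)$. This gives
\begin{equation}\label{sph}
\mathcal K_1=\frac1{8\pi^3i}\int_{|\theta|=1}\partial_yJ(x\cdot\theta,t)\,d\theta=\frac{J(|x|,t)-J(-|x|,t)}{4\pi^2i\,|x|}.
\end{equation}
In the integral for $\partial_{t,y}^\ell J$, factor out $e^{ir(y+ct)}$. The $j$-th $r$-derivative of the remaining amplitude is $O(\lr t^{(j-|\ell|)/2}e^{-\nu r^2t/4})$. Integration by parts then gives, for every $j$,
\[
|\partial_{t,y}^\ell J|\ls\lr t^{-(1+|\ell|)/2}\Bigl\langle\frac{y+ct}{\lr t^{1/2}}\Bigr\rangle^{-j}.
\]
If $|x|\ge c\lr t/2$, then \eqref{K} follows from the last expression in \eqref{sph} and Leibniz's rule. If $|x|\le c\lr t/2$, then $\lr{x\cdot\theta+ct}\gtrsim\lr t$ and $\lr z\ls\lr t^{1/2}$. In this case the middle expression and its derivatives decay faster than any power of $t$, and \eqref{K} follows again. \qed

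\section{Appendix II: Proof of Lemma \ref{damp}}

\emph{The first-order estimate.} Let $Z\in C_tH^2\cap C_t^1H^1$ satisfy $\curl Z_2=0$, and put $G=\mathcal LZ$. We first show that
\begin{equation}\label{H1}
[Z]_1\ls[Z]_1^0+[Z]_0+[G]_1 .
\end{equation}
Fix $x$ and a small $\theta>0$. Let $\varphi(y)=e^{-\theta|y-x|}$ and $\|Z\|^2=\int\varphi|Z|^2dy$. We write $\equiv$ for equality up to an error bounded by a constant multiple of
\[
(\theta+\varepsilon_1)\|\nabla Z\|^2+\bigl(\|Z\|+\|G\|+\|\nabla G\|\bigr)\bigl(\|Z\|+\|\nabla Z\|\bigr).
\]
Since $|\nabla\varphi|\le\theta\varphi$, the equations and integration by parts give $\frac d{dt}\|Z\|^2\equiv0$ and
\begin{align*}
&\frac d{dt}\int\varphi\bigl(|\nabla Z_1|^2+\gamma e^{-\vartheta}|\nabla Z_2|^2+|\nabla Z_3|^2\bigr)\\
&\qquad\equiv-2\kappa\beta\|\nabla Z_1\|^2-2\mu\|\nabla Z_3\|^2+2(\kappa\mu+\beta)\int\varphi\,\nabla Z_1\cdot\nabla Z_3,\\
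&\frac d{dt}\int\varphi\,Z_2\cdot\nabla Z_3\equiv-\int\varphi\,\nabla Z_1\cdot\nabla Z_3,\\
&\frac d{dt}\int\varphi\,Z_2\cdot\nabla Z_1\equiv\gamma\|\dv Z_2\|^2-\|\nabla Z_1\|^2\equiv\gamma\|\nabla Z_2\|^2-\|\nabla Z_1\|^2 .
\end{align*}
The last step uses $(\dv Z_2)^2-|\nabla Z_2|^2=\dv(Z_2\dv Z_2-Z_2\cdot\nabla Z_2)$, which holds for curl-free $Z_2$.

For a large constant $C_1$, the functional
\begin{align*}
\mathcal E=\int\varphi\Bigl(&|\nabla Z_1|^2+\gamma e^{-\vartheta}|\nabla Z_2|^2+|\nabla Z_3|^2\\
&+Z_2\cdot\nabla\bigl(2(\kappa\mu+\beta)Z_3-\kappa\beta Z_1\bigr)+C_1|Z|^2\Bigr)dy
\end{align*}
is comparable to $\|Z\|^2+\|\nabla Z\|^2$. The mixed terms cancel in its derivative:
\[
\mathcal E'\equiv-\kappa\beta\|\nabla Z_1\|^2-\kappa\beta\gamma\|\nabla Z_2\|^2-2\mu\|\nabla Z_3\|^2 .
\]
Fix $\theta$ small and take $\varepsilon_1$ small. Then $\mathcal E'+\nu_1\mathcal E\ls\|Z\|^2+\|G\|^2+\|\nabla G\|^2$ for some $\nu_1>0$. Since $x$ was arbitrary, Gronwall's inequality gives
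\[
|Z|_1^2\ls e^{-\nu_1t-\theta|x|}*|Z(0)|_1^2+e^{-\nu_1t-\theta|x|}\circledast\bigl(|Z|_0^2+|G|_1^2\bigr).
\]
Divide by $w^2$. The exponential kernel absorbs the polynomial factor in the definition of a temperate weight, and Young's inequality in $L^{r/2}$ gives \eqref{H1}.

\emph{Conclusion.} We may assume that $[Y]_k<\infty$. Indeed, we may replace $w$ by $w+\lambda$, which is temperate with the same $K$, and let $\lambda\downarrow0$ at the end.

Apply \eqref{H1} to $\partial^\ell Z$ for $|\ell|\le k-1$. The commutator inequality gives $|\mathcal L\partial^\ell Z|_1\ls|\mathcal LZ|_k+\varepsilon_1|Z|_k$. Hence
\[
[Z]_k\ls[Z]_k^0+[Z]_{k-1}+[\mathcal LZ]_k+\varepsilon_1[Z]_k .
\]
The field $LY$ determines $Y_1$, $Y_3$ and $\tr Y_2$, and $\Delta Y_2=\nabla^2\tr Y_2$. Interior elliptic regularity on $B_1(x)\subset B_2(x)$ therefore gives $[Y]_k\ls[LY]_k+[Y]_0$. Combining these two bounds with the hypothesis on $\mathcal LZ$ and $Z-LY$, we get
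\[
[Y]_k\le C\bigl([Y]_k^0+[Y]_{k-1}+\varepsilon_1[Y]_k+[h]\bigr),
\]
with $C$ independent of $\Lambda$ and $\varepsilon_1$. By \eqref{S},
\[
[Y]_{k-1}\le C\Lambda^{-1}[Y]_k+C_\Lambda[SY]_0 .
\]
Taking $\Lambda$ large and $\varepsilon_1$ small completes the proof. \qed

\section{Appendix III: Proof of Lemma \ref{conv}}

\emph{The initial term in \eqref{c1}.} With $z''=z(x-y,t)$, we have $|z|\le|z''|+|y|\lr t^{-1/2}$. Considering $|y|\le\lr t^{1/2}$ and $|y|\ge\lr t^{1/2}$ in turn, we get
\[
\lr{z''}^{-8}\lr y^{-5}\ls\lr z^{-4}\lr{z''}^{-4}\bigl(\lr y^{-5}+\lr t^{-5/2}\bigr).
\]
Integrating in $y$ and using \eqref{vol} gives $\Gamma_j*\lr x^{-5}\ls\lr t^{-2-j/2}\lr z^{-4}\le w_j$.

\emph{The nonlinear term in \eqref{c1}.} Now let $z'=z(y,\tau)$, $z''=z(x-y,t-\tau)$ and $m=\min(\tau,t-\tau)$. The inequalities $\bigl||y|-|x-y|\bigr|\le|x|\le|y|+|x-y|$ imply
\[
z\le\max(z',0)+|z''|,\qquad-z\le|z'|+|z''|+2cm\lr t^{-1/2}.
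\]
Use the first inequality if $z\ge0$ and the second if $z\le0$. In both cases
\[
\lr{z''}^{-4}\omega(y,\tau)\ls\bigl(1+m^2/\lr t\bigr)\,\omega(x,t).
\]
The nonlinear term is therefore bounded by a constant multiple of
\[
\omega(x,t)\int_0^t\bigl(1+m^2/\lr t\bigr)\lr{t-\tau}^{-2-j/2}\lr\tau^{-5/2}(I_1+I_2)\,d\tau ,
\]
where
\begin{align*}
I_1&=\int\lr{z''}^{-4}w_0(y,\tau)\,dy\ls\lr\tau^{-2}\lr m^{5/2},\\
I_2&=\int\lr{z''}^{-4}\lr y^{-9/2}dy\ls\min\bigl(1,\ \lr{t-\tau}^{1/2}\lr x^{-1/2}\bigr).
\end{align*}
The bound on $I_1$ comes from \eqref{vol}. The bound on $I_2$ comes from $\lr x\ls\lr y\lr{t-\tau}\lr{z''}$.

On $\tau\le t/2$ we have $I_1+I_2\ls\lr m^{1/2}$. Since
\begin{equation}\label{int}
\int_0^t\bigl(1+m^2/\lr t\bigr)\lr m^{-2}\,dm\ls1,
\end{equation}
this range contributes $O(\lr t^{-2-j/2}\omega)$. On $\tau\ge t/2$, the contribution of $I_1$ is at most
\[
C\omega\lr t^{-7/2}\int_0^t\lr m^{(1-j)/2}\,dm\ls\lr t^{-2-j/2}\omega .
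\]
By \eqref{int}, the contribution of $I_2$ is $O(w_1)$ for $j=0,1$ and $O(\lr x^{-1/2}w_1)$ for $j=2$. Each of these terms is $O(w_j)$, which proves \eqref{c1}.

\emph{Proof of \eqref{c2}.} For the integral we may assume $|x|\ge1$. On $ct\le|x|/2$ we have $w_1\ls|x|^{-4}$, and on $ct\ge2|x|$ we have $w_1\ls\lr t^{-7/2}$. In between, $w_1^2\ls|x|^{-5}\lr z^{-4}$. The three ranges contribute $O(|x|^{-7})$, $O(|x|^{-6})$ and $O(|x|^{-9/2})$.

Let $d=\lr t^{1/2}\lr z$. Then $w_0=d^{-4}$ for $z\ge0$ and $w_0=\lr t^{-1}d^{-2}$ for $z\le0$, so $w_0\ls E_1$. At every point, either $\lr x\gtrsim\lr t$ or $\omega\ls\lr t^{-1}$, so $w_2\ls\lr t^{-3}$.

Finally, $E_2$ is comparable to $(\lr x^2+\lr t)^{-1}d^{-2}$. If $|x|\ge2c\lr t$, then $d\gtrsim\lr x$ and $w_1\le d^{-4}\ls E_2$. If $|x|\le2c\lr t$, then $d\ls\lr t$ and
\[
w_2+\lr t^{-4}\ls\lr x^{-1/2}\lr t^{-3/2}d^{-2}\ls E_2 . \qed
\]

\end{document}
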